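\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}

\title[Repeated sublattices in planar tilings]{Repeated Sublattices in Tilings of the Plane Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a partition of $\Z^d$ into finitely many, and at least two, cosets of
sublattices, one may ask whether some sublattice is used twice. The answer is
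yes for $d=1$, by the Mirsky--Newman theorem, and no for $d\geq3$. The case
$d=2$ is an open problem of Feldman, Propp and Robins.

We prove that the answer in the plane is yes whenever the indices of the
sublattices involve at most two primes. It is also yes, with any number of
primes in the indices, if the quotient groups are cyclic away from two primes
other than the pair $2,3$. The proofs reduce the character formula of the
tiling modulo one prime and follow the resulting relation along a tree attached
to the other. We do not settle the planar problem in full. We close by answering
a second question of the same authors: for every $d\geq3$ there is a tiling of
$\Z^d$ in which no two sublattices are even congruent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda_1,\dots,\Lambda_n$, with $n\geq2$, be sublattices of finite index
in $\Z^d$, and let $v_1,\dots,v_n\in\Z^d$. If every point of $\Z^d$ lies in
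exactly one of the cosets $v_i+\Lambda_i$, we call these cosets the
\emph{tiles} of a \emph{tiling}. The tiling has the \emph{translational
property} if $\Lambda_i=\Lambda_j$ for some $i\neq j$. We first recall what is
known about this property.

For $d=1$ a tiling is an exact covering system. Erd\H os conjectured that the
translational property always holds, and this was proved by Mirsky and Newman
and by Davenport and Rado (see \cite{FPR} for the history). The generating
function of a progression of largest modulus $N$ has a pole at a primitive
$N$-th root of unity, and only a second progression of modulus $N$ can cancel
it. Feldman, Propp and Robins \cite{FPR} extended the theorem to tilings of
$\Z^d$ by Cartesian products of progressions. They showed that it fails for
general sublattices when $d\geq3$, and left the case $d=2$ open. That case is
also Question~1.3 of Borodzik, Nguyen and Robins \cite{BNR}, who trace the study
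of the higher-dimensional problem to a thesis of A.~Schwartz.

Two tiles always have the same \emph{index}. This is the abelian case of the
Herzog--Sch\"onheim conjecture, proved for nilpotent groups by Berger,
Felzenbaum and Fraenkel \cite{BFF} and recently for solvable groups by Menon
\cite{Menon}. Other recent work concerns coverings of lattices in which overlaps
are allowed \cite{CK,Duan}. Results about indices do not decide the planar
problem, because $\Z^2$ has many sublattices of each index greater than one.

To describe the known cases, write for a sublattice $\Lambda\subseteq\Z^2$
$$\Z^2/\Lambda\cong\Z/c\Z\times\Z/e\Z,\qquad c\mid e .$$
We call $e$ the \emph{exponent} and $c$ the \emph{content} of $\Lambda$, or of a
coset of $\Lambda$. The index is $ce$, and a prime divides $c$ exactly when the
corresponding Sylow subgroup of $\Z^2/\Lambda$ is not cyclic. Borodzik, Nguyen
and Robins proved the translational property when the tile of largest index has
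a cyclic quotient \cite[Theorem~1.5]{BNR}. Their planar refinement
\cite[Section~5]{BNR} allows an extremal tile whose content is a prime power.
These are the strongest earlier results that we know. The following example
shows what changes when a content has two prime factors.

\begin{example}\label{ex:relation}
Write $[S]$ for the indicator function of a set $S$. Let $K_1,K_2,K_3$ be the
lattices containing $6\Z^2$ with index $2$, and $M_1,\dots,M_4$ those containing
it with index $3$. Then $\sum_j[K_j]=[3\Z^2]+2[6\Z^2]$ and
$\sum_j[M_j]=[2\Z^2]+3[6\Z^2]$. Hence
$$[6\Z^2]+[2\Z^2]+[K_1]+[K_2]+[K_3]=[3\Z^2]+[M_1]+[M_2]+[M_3]+[M_4].$$
Thus the poles of ten distinct sublattices, taken with coefficients $\pm1$,
cancel completely. Nothing of this kind happens in $\Z$.
\end{example}

The sets in this example overlap heavily. We will show, in a range of cases,
that such overlaps cannot be avoided. Our results are the following.

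\begin{enumerate}
\item The planar problem has a positive answer for two primes.

\begin{theorem}\label{thm:indices}
Let $p$ and $q$ be primes. Every tiling of $\Z^2$ in which all indices are of
the form $p^aq^b$ has the translational property.
\end{theorem}

\item Unless the two primes are $2$ and $3$, only the contents need to be
restricted. The indices may then involve any number of primes.

\begin{theorem}\label{thm:contents}
Let $p$ and $q$ be distinct primes with $q\geq5$. Every tiling of $\Z^2$ in
which all contents are of the form $p^aq^b$ has the translational property.
\end{theorem}

We prove two stronger forms. Theorem~\ref{thm:local} restricts only certain
extremal tiles, and includes the case of an extremal tile of prime-power
content. Theorem~\ref{thm:sparse} allows arbitrarily many primes in the
contents, provided that they grow quickly. For finite groups we obtain a
classification.

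\begin{corollary}\label{cor:groups}
Let $G$ be a finite abelian group with at most two non-cyclic Sylow subgroups.
If the Sylow subgroups at $2$ and $3$ are both non-cyclic, assume that no other
prime divides $|G|$. Then $G$ can be partitioned into two or more cosets of
pairwise distinct subgroups if and only if $G$ cannot be generated by two
elements.
\end{corollary}

\item In a footnote of \cite{FPR}, the authors ask whether every tiling of
$\Z^d$ at least uses two sublattices that differ by an orthogonal
transformation. A rescaling of their own example shows that it need not.

\begin{theorem}\label{thm:rotation}
For every $d\geq3$ there is a tiling of $\Z^d$ with seven tiles whose
sublattices are pairwise inequivalent under $O(d)$.
\end{theorem}
\end{enumerate}

These theorems fall short of a complete solution in the plane. The cases that
remain are listed in Subsection~\ref{sec:remaining}.

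\section{The character formula for a tiling}

We start with notation. A \emph{character} is a homomorphism
$\chi\colon\Z^2\to\C^\times$ of finite order, and $X[c]$ is the group of the
$c^2$ characters with $\chi^c=1$. For a sublattice $\Lambda$, let
$\Lambda^\perp$ be the group of characters that are trivial on $\Lambda$. It is
isomorphic to $\Z^2/\Lambda$ and it determines $\Lambda$. For a prime $r$, the
\emph{$r$-part} $\Lambda^{(r)}\supseteq\Lambda$ is the sublattice whose group of
characters is the Sylow $r$-subgroup of $\Lambda^\perp$. The \emph{prime-to-$r$
part} is defined in the same way. By the Chinese remainder theorem, a coset of
the $r$-part and a coset of the prime-to-$r$ part always intersect in a coset
of~$\Lambda$.

\subsection{Characters of maximal order}

\begin{lemma}\label{lem:dual}
Let $\Lambda\subseteq\Z^2$ have content $c$ and exponent $e$.
\begin{enumerate}[\rm(i)]
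\item The group $\Lambda^\perp$ is generated by its elements of order $e$.
\item If $\chi\in\Lambda^\perp$ has order $e$, then
$\Lambda^\perp=\langle\chi\rangle X[c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $(0,1)$ and $(1,1)$ of $\Z/c\Z\times\Z/e\Z$ have order $e$ and
generate the group, which gives (i). This group has $c^2$ elements killed by
$c$, so $X[c]\subseteq\Lambda^\perp$. The subgroup $\langle\chi\rangle X[c]$ has
order $e\cdot c^2/c=|\Lambda^\perp|$, which gives (ii).
\end{proof}

Part (ii) is special to the plane: one character of maximal order, together with
the content, determines the sublattice.

\subsection{Tiles of maximal exponent}

Fix a tiling of $\Z^2$, and let $c_i$ and $e_i$ be the content and the exponent
of $\Lambda_i$. Let $\chi\neq1$ be a character. Its mean value over $\Z^2$ is
zero, and computing this mean tile by tile gives
\begin{equation}\label{eq:character}
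\sum_{i\colon\chi\in\Lambda_i^\perp}\frac{\chi(v_i)}{c_ie_i}=0 .
\end{equation}
This formula is due to \cite{FPR} and \cite[Theorem~1.6]{BNR}. In the second
paper it appears as the vanishing of a sum of residues at the pole $\chi$.

Let $N$ be one of the exponents that is maximal with respect to divisibility.
Then $N>1$, because $n\geq2$. Put $I_N=\{\,i:e_i=N\,\}$. We call a non-empty set
$J\subseteq I_N$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\sum_{i\in J\colon\chi\in\Lambda_i^\perp}\frac{\chi(v_i)}{c_i}=0
\qquad\text{for every character $\chi$ of order $N$.}
\end{equation}
A character of order $N$ lies in $\Lambda_i^\perp$ only if $N\mid e_i$, that is,
only if $i\in I_N$. So $I_N$ is balanced by \eqref{eq:character}.

We can now state the local form of Theorem~\ref{thm:contents}.

\begin{theorem}\label{thm:local}
Let $p$ and $q$ be distinct primes with $q\geq5$, and let $p^a$ be the largest
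power of $p$ dividing one of the contents $c_i$, $i\in I_N$. Suppose that
$c_i/p^a$ is a power of $q$, possibly $1$, for every $i\in I_N$ with
$p^a\mid c_i$. Then $\Lambda_i=\Lambda_j$ for two distinct indices $i,j\in I_N$.
\end{theorem}

Theorem~\ref{thm:contents} is a special case. The proof occupies the next
subsection and Section~\ref{sec:tree}.

\subsection{Reduction modulo a prime}

The first step removes one prime from the problem by keeping only the terms of
\eqref{eq:balanced} with the highest power of that prime in the denominator.
Comparing denominators in this way is a familiar device; see for instance
\cite[Theorem~1.4]{BNR}.

Let $J$ be balanced and let $r$ be a prime. Choose $i_0\in J$ such that the
power $r^a$ of $r$ in $c_{i_0}$ is as large as possible, and put
$$J(r)=\{\,i\in J:\Lambda_i^{(r)}=\Lambda_{i_0}^{(r)}\,\}.$$
We write $\zeta_N$ for a primitive $N$-th root of unity.

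\begin{lemma}\label{lem:reduction}
Let $M$ be the least common multiple of the $c_i$, $i\in J$, and let
$m_i=M/c_i$. Then $m_i$ is prime to $r$ for $i\in J(r)$, and for every character
$\chi$ of order $N$,
\begin{equation}\label{eq:reduction}
\sum_{i\in J(r)\colon\chi\in\Lambda_i^\perp}m_i\,\chi(v_i)\in r\,\Z[\zeta_N].
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear. For the second, we may assume that the sum is not
empty. Let $\chi_r$ be the $r$-component of $\chi$. By Lemma~\ref{lem:dual}(ii),
the group of characters of $\Lambda_{i_0}^{(r)}$ is
$\langle\chi_r\rangle X[r^a]$. By the same lemma, every $i\in J$ with
$\chi\in\Lambda_i^\perp$ and $r^a\mid c_i$ belongs to $J(r)$. Now multiply
\eqref{eq:balanced} by $M$. The terms with $r^a\nmid c_i$ become multiples
of~$r$.
\end{proof}

Apply the lemma with $J=I_N$ and $r=p$. Under the hypothesis of
Theorem~\ref{thm:local}, all contents indexed by $J(p)$ have prime-to-$q$ part
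$p^a$. The theorem is therefore a consequence of the following statement.

\begin{proposition}\label{prop:main}
Let $p$ and $q$ be distinct primes with $q\geq5$. Let $J\subseteq I_N$ be
non-empty, and suppose that the contents $c_i$, $i\in J$, all have the same
prime-to-$q$ part. Suppose also that there are integers $m_i$ prime to $p$ with
\begin{equation}\label{eq:modp}
\sum_{i\in J\colon\chi\in\Lambda_i^\perp}m_i\,\chi(v_i)\in p\,\Z[\zeta_N]
\qquad\text{for every character $\chi$ of order $N$.}
\end{equation}
Then the sublattices $\Lambda_i$, $i\in J$, are not pairwise distinct.
\end{proposition}

\section{Relations on a tree of residue classes}\label{sec:tree}

It remains to prove Proposition~\ref{prop:main}. We are now working modulo $p$,
so we can no longer compare powers of $q$ in denominators. We will instead
locate $q$ tiles whose $q$-parts pass through a common point. This rests on a
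lemma about residue classes, which we prove first.

\subsection{The tree lemma}

Let $q\geq5$ be prime, let $f\geq1$, and let $\zeta$ be a primitive $q^f$-th
root of unity. A \emph{class} is a coset of a subgroup of $\Z/q^f\Z$. Two
classes are either nested or disjoint. A class with more than one element is the
disjoint union of its $q$ maximal proper subclasses, which we call its
\emph{children}. An \emph{affine function} is a map $t\mapsto x+yt$ from
$\Z/q^f\Z$ to itself.

\begin{lemma}\label{lem:tree}
Let $V$ be an abelian group. For $i$ in a finite non-empty set, let $B_i$ be
pairwise distinct classes, $\ell_i$ affine functions, and $w_i$ non-zero
elements of $V$. Suppose that
\begin{equation}\label{eq:tree}
\sum_{i\colon t\in B_i}w_i\otimes\zeta^{\ell_i(t)}=0
\quad\text{in }V\otimes_\Z\Z[\zeta],\qquad\text{for every }t\in\Z/q^f\Z .
\end{equation}
Then there are an affine function $\ell$ and $q$ distinct indices $i$, all with
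the same $w_i$, such that $\ell_i=\ell$ on $B_i$ for each of them.
\end{lemma}

\begin{proof}
Choose an index, called $0$, whose class $B_0$ is maximal under inclusion. We
use \eqref{eq:tree} only for $t\in B_0$, so we discard the indices whose classes
are disjoint from $B_0$. After subtracting $\ell_0$ from every $\ell_i$, we may
assume that $\ell_0=0$.

\smallskip\noindent\emph{Step 1: projection to the $q$-th roots of unity.}
Let $D=q^{f-1}\Z/q^f\Z$ and $U=\Z[\zeta^{q^{f-1}}]$. We use the standard
decomposition $\Z[\zeta]=\bigoplus_{0\leq j<q^{f-1}}\zeta^jU$. The projection to
the summand $U$ fixes $\zeta^\gamma$ for $\gamma\in D$ and kills all other
powers of $\zeta$. The relations among the $\zeta^\gamma$, $\gamma\in D$, are
generated by the vanishing of their sum. So $V\otimes U$ is the group of
functions $D\to V$ modulo constant functions, and $w\otimes\zeta^\gamma$ is
represented by the function $w\delta_\gamma$ with value $w$ at $\gamma$ and $0$
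elsewhere. Since $|D|=q\geq5$, we have the following fact.
\begin{equation}\label{eq:unique}
\begin{minipage}{0.8\textwidth}
Two functions $D\to V$ that differ by a constant, and are each supported on at
most two points, are equal.
\end{minipage}
\end{equation}
Put $Z_i=\{\,t\in B_i:\ell_i(t)\in D\,\}$. This set is empty or a class.
Projecting \eqref{eq:tree} gives
\begin{equation}\label{eq:projected}
\sum_{i\colon t\in Z_i}w_i\otimes\zeta^{\ell_i(t)}=0\qquad(t\in B_0).
\end{equation}

Call $i$ \emph{near} if $Z_i=B_i$, and \emph{far} otherwise. If $i$ is near,
then $\ell_i$ is an affine map from $B_i$ to $D$. So it is either constant, in
which case we call $i$ \emph{flat}, or it is constant on each child of $B_i$ and
takes the $q$ values in $D$ on the $q$ children.

\smallskip\noindent\emph{Step 2: avoiding the far indices.}
If $i$ is far and $Z_i\neq\emptyset$, then $Z_i$ lies in one child of $B_i$. We
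\emph{forbid} that child. A class $B\subseteq B_0$ is \emph{admissible} if it is
not contained in a forbidden class. Then $B_0$ is admissible, and so is every
class between an admissible class and $B_0$.

Because the $B_i$ are distinct, an admissible class has at most one child that
is not admissible, and it has none if it is the class of a near index. In
particular, every admissible class contains an admissible point, meaning a point
$t$ such that $\{t\}$ is admissible.

Call $i$ \emph{active} if $i$ is near and $B_i$ is admissible. The index $0$ is
active. At an admissible point $t$, the sum \eqref{eq:projected} runs exactly
over the active $i$ with $t\in B_i$. For an admissible class $B$, put
$$\mu(B)=\sum_{j\text{ active},\ B_j\supsetneq B}w_j\otimes\zeta^{\ell_j(B)} .$$
This is well defined, since $B$ lies in a child of each $B_j$ that occurs.

Call an active index $i$ \emph{terminal} if no active index has a class strictly
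contained in $B_i$. Evaluating \eqref{eq:projected} at admissible points gives
two facts.
\begin{enumerate}[\rm(a)]
\item If $B$ is admissible and contains the class of no active index, then
$\mu(B)=0$.
\item If $i$ is terminal, then $i$ is flat and
$\mu(B_i)=-w_i\otimes\zeta^{\ell_i(B_i)}\neq0$.
\end{enumerate}
For (b), we have $\mu(B_i)+w_i\otimes\zeta^{\ell_i(t)}=0$ at each admissible
point $t\in B_i$. Every child of $B_i$ contains such a point, so $\ell_i$ is
constant on $B_i$ by \eqref{eq:unique}.

\smallskip\noindent\emph{Step 3: a lowest non-terminal index.}
Since $\mu(B_0)=0$, the index $0$ is not terminal. Among the active indices that
are not terminal, choose $k$ with $B_k$ minimal. The children $A_1,\dots,A_q$ of
$B_k$ are admissible, and
\begin{equation}\label{eq:children}
\mu(A_s)=\mu(B_k)+w_k\otimes\zeta^{\ell_k(A_s)} .
\end{equation}
Every active index $i$ with $B_i\subseteq A_s$ is terminal, and hence satisfies
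$\mu(B_i)=\mu(A_s)$. By (a) and (b), for each $s$ either $\mu(A_s)=0$, or there
is a flat index $i_s$ with $B_{i_s}\subseteq A_s$ and
\begin{equation}\label{eq:leaf}
\mu(A_s)=-w_{i_s}\otimes\zeta^{\gamma_s}\neq0,
\qquad\text{where }\gamma_s=\ell_{i_s}(B_{i_s}).
\end{equation}
The second alternative holds for at least one $s$, because $k$ is not terminal.

Suppose first that $k$ is flat. By \eqref{eq:children} the $\mu(A_s)$ are all
equal. So \eqref{eq:leaf} holds for every $s$, and by \eqref{eq:unique} neither
$w_{i_s}$ nor $\gamma_s$ depends on $s$. We take $\ell$ to be the constant
function~$\gamma_1$.

Suppose now that $k$ is not flat, so that the values $\beta_s=\ell_k(A_s)$ run
through $D$. In both alternatives we can write
$\mu(A_s)=u_s\otimes\zeta^{\gamma_s}$ with $u_s\in V$ and $\gamma_s\in D$. By
\eqref{eq:children}, each of the functions
$$g_s=u_s\delta_{\gamma_s}-w_k\delta_{\beta_s}$$
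represents $\mu(B_k)$. By \eqref{eq:unique} they are all equal to one function
$g$, supported on at most two points. Choose $s$ with $g(\beta_s)=0$. As
$w_k\neq0$, this forces $\gamma_s=\beta_s$ and $u_s=w_k$. Hence $g=0$, and so
$\mu(A_s)=w_k\otimes\zeta^{\beta_s}\neq0$ for every $s$. Thus \eqref{eq:leaf}
holds for every $s$, with $w_{i_s}=-w_k$ and $\gamma_s=\beta_s$. We take
$\ell=\ell_k$.
\end{proof}

\begin{example}
The number $q$ in the conclusion cannot be increased. Take $V=\Z$, $f=1$ and all
$\ell_i=0$. Give weight $1$ to the class $\Z/q\Z$, and weight $-1$ to each of
its $q$ points.
\end{example}

\subsection{Back to the tiling}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that the $\Lambda_i$, $i\in J$, are pairwise distinct. Write $N=q^fN'$
with $q\nmid N'$. Let $\Lambda'$ be the prime-to-$q$ part of one of these
sublattices, and let $J'$ be the set of $i\in J$ for which $\Lambda_i$ has
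prime-to-$q$ part $\Lambda'$. The groups $H_i=(\Lambda_i^{(q)})^\perp$,
$i\in J'$, are pairwise distinct and have exponent $q^f$.

Let $\Psi$ be the set of characters of order $N'$ in $(\Lambda')^\perp$. Let $V$
be the additive group of functions from $\Psi$ to $\Z[\zeta_{N'}]/(p)$. For
$i\in J'$ define $w_i\in V$ by
$$w_i(\psi)=m_i\,\psi(v_i).$$
The values of $w_i$ are units of a non-zero ring, so $w_i\neq0$.

Let $\psi\in\Psi$ and let $\eta$ be a character of order $q^f$. If $i\in J$ and
$\psi\eta\in\Lambda_i^\perp$, then $i\in J'$. This follows from
Lemma~\ref{lem:dual}(ii) and the hypothesis on the contents. Since
$\Z[\zeta_N]=\Z[\zeta_{N'}]\otimes\Z[\zeta]$, with $\zeta$ a primitive $q^f$-th
root of unity, condition \eqref{eq:modp} for $\chi=\psi\eta$ gives
\begin{equation}\label{eq:qpart}
\sum_{i\in J'\colon\eta\in H_i}w_i\otimes\eta(v_i)=0
\qquad\text{for every $\eta$ of order $q^f$.}
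\end{equation}
If $f=0$, then $J'$ has one element $i$, and \eqref{eq:qpart} says that $w_i=0$.
So $f\geq1$.

For $t\in\Z/q^f\Z$ let $\eta_t(x,y)=\zeta^{x+ty}$, and put
$$B_i=\{\,t:\eta_t\in H_i\,\}.$$
A character of order $q^f$ takes a value of order $q^f$ at $(1,0)$ or at
$(0,1)$. After exchanging the two coordinates if necessary, we may therefore
assume that some $B_i$ is non-empty.

Suppose that $s\in B_i$, and let $q^b$ be the power of $q$ in $c_i$. Then
$H_i=\langle\eta_s\rangle X[q^b]$. An element of this group that is trivial at
$(1,0)$ lies in $X[q^b]$. Applying this to $\eta_t\eta_s^{-1}$ shows that $B_i$
is the class of $s$ modulo $q^{f-b}$. Moreover, the $\eta_t$ with $t\in B_i$
generate $H_i$, because $\eta_s^{q^{f-b}}$ and $\eta_{s+q^{f-b}}\eta_s^{-1}$
generate $X[q^b]$. In particular, the non-empty $B_i$ are pairwise distinct.

Write $v_i=(x_i,y_i)$ and $\ell_i(t)=x_i+y_it$. For $\eta=\eta_t$, equation
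\eqref{eq:qpart} is the hypothesis of Lemma~\ref{lem:tree} for the indices with
$B_i\neq\emptyset$. We obtain a set $S\subseteq J'$ of $q$ indices with equal
weights $w_i$, and a point $u\in\Z^2$ such that $\eta_t(u)=\eta_t(v_i)$ whenever
$i\in S$ and $t\in B_i$. Since these $\eta_t$ generate $H_i$,
\begin{equation}\label{eq:common}
u\in v_i+\Lambda_i^{(q)}\qquad\text{for all }i\in S .
\end{equation}

Finally, let $i,j\in S$ and $\psi\in\Psi$. As $w_i=w_j$, the root of unity
$\omega=\psi(v_i-v_j)$ is congruent modulo $p$ to a rational integer $\lambda$.
Then $(\omega-\lambda)/p$ lies in the ring of integers $\Z[\omega]$ of
$\Q(\omega)$. Unless $\omega=\pm1$, the elements $1$ and $\omega$ are part of a
$\Z$-basis of this ring, and this is impossible. So $\psi(2v_i-2v_j)=1$ for all
$\psi\in\Psi$, and Lemma~\ref{lem:dual}(i) gives $2(v_i-v_j)\in\Lambda'$.

The group $\Z^2/\Lambda'$ has at most four elements killed by $2$. Hence the
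$v_i$, $i\in S$, lie in at most four cosets of $\Lambda'$. Since $|S|=q\geq5$,
two of them lie in the same coset. By \eqref{eq:common} and the Chinese
remainder theorem, the two corresponding tiles intersect. This is a
contradiction.
\end{proof}

Theorems~\ref{thm:local} and~\ref{thm:contents} are now proved.

\begin{remark}
Formula \eqref{eq:character} also holds when every point of $\Z^2$ is covered
exactly $m$ times by cosets of proper sublattices. If $q>4m$, the last paragraph
of the proof produces $m+1$ cosets with a common point. So
Theorems~\ref{thm:local} and~\ref{thm:contents} hold for such coverings when
$q>4m$.
\end{remark}

\subsection{More primes in the contents}

A prime that is large compared with the others can be removed without passing to
positive characteristic. Let $\sigma(M)$ denote the sum of the divisors of $M$.

\begin{theorem}\label{thm:sparse}
Let $p,q,r_1,\dots,r_k$ be distinct primes with $q\geq5$. Put $M_0=p^aq^b$ and
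$M_j=M_{j-1}r_j^{a_j}$, and assume that $r_j>\sigma(M_{j-1})$ for
$1\leq j\leq k$. Then every tiling of $\Z^2$ whose contents all divide $M_k$ has
the translational property.
\end{theorem}

\begin{proof}
Suppose that the sublattices are pairwise distinct. Put $J_k=I_N$. By descending
induction on $j$ we construct balanced sets $J_j$ whose sublattices have the
same $r_l$-part for each $l>j$.

Given $J_j$ with $j\geq1$, put $J_{j-1}=J_j(r_j)$, and let $\alpha$ be the sum
in \eqref{eq:reduction} for a character $\chi$ of order $N$. By
Lemma~\ref{lem:dual}(ii), the tiles occurring in $\alpha$ have distinct
contents. Their coefficients $m_i$ are therefore distinct divisors of $M_{j-1}$.
Every conjugate of the algebraic integer $\alpha/r_j$ thus has absolute value at
most $\sigma(M_{j-1})/r_j<1$. Hence $\alpha=0$, and $J_{j-1}$ is balanced.

By Lemma~\ref{lem:reduction}, the set $J_0(p)$ satisfies the hypotheses of
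Proposition~\ref{prop:main}. This is a contradiction.
\end{proof}

\section{The primes 2 and 3}

The argument above ends with the inequality $q>4$, so it does not cover the pair
$2,3$. In this section we treat that pair by a direct geometric argument, which
uses tiles of all exponents. This will finish the proof of
Theorem~\ref{thm:indices}.

Let $r$ be a prime. An \emph{$r$-lattice} is a subgroup of $\Q^2$ that lies
between $r^k\Z^2$ and $r^{-k}\Z^2$ for some $k$. A \emph{cell} of an $r$-lattice
$L$ is a coset $\Gamma$ of $r^{-1}L$. Then $\Gamma/L$ is an affine plane over
$\F_r$, and its $r+1$ directions correspond to the lattices strictly between $L$
and $r^{-1}L$. If a coset $C$ of an $r$-lattice meets $\Gamma$, the image of
$C\cap\Gamma$ in $\Gamma/L$ is a point, a line or the whole plane. We call it
the \emph{trace} of $C$.

\begin{lemma}\label{lem:trace}
Let $C$ and $C'$ be cosets of $r$-lattices $\Lambda$ and $\Lambda'$, both
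meeting a cell $\Gamma$ of $L$.
\begin{enumerate}[\rm(i)]
\item The trace of $C$ is a point if and only if $\Lambda\subseteq L$.
\item If the trace of $C$ is the whole plane, then $C\supseteq\Gamma$.
\item If the traces of $C$ and $C'$ are lines with different directions, then
$C$ and $C'$ intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\in\Lambda\setminus L$, then $r^ku\in r^{-1}L\setminus L$ for some
$k\geq0$. This gives (i). Next, let $S\subseteq r^{-1}L$ be an $r$-lattice with
$S+L=r^{-1}L$. Multiplication by $r$ is surjective on the finite $r$-group
$r^{-1}L/S$, so $S=r^{-1}L$. For (ii), apply this to $S=\Lambda\cap r^{-1}L$.
For (iii), apply it to $S=(\Lambda\cap r^{-1}L)+(\Lambda'\cap r^{-1}L)$. It
shows that the difference of a point of $C\cap\Gamma$ and a point of
$C'\cap\Gamma$ lies in $\Lambda+\Lambda'$.
\end{proof}

\begin{proposition}\label{prop:five}
Consider a finite non-empty family of cosets of pairwise distinct sublattices of
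$\Z^2$ whose indices are powers of $3$. If every point lies in an even number of
members of the family, then some five members intersect pairwise.
\end{proposition}

\begin{proof}
Suppose that no five members intersect pairwise. We regard the members as
subsets of $\Q^2$, where every point is still covered an even number of times.

Let $\Gamma$ be a cell of a $3$-lattice $L$. Choose a $3$-lattice $L_0$
contained in $L$ and in all the sublattices of the family. A member that meets a
coset of $L$ meets it in a number of cosets of $L_0$ that is a power of $3$,
hence odd. So every point of $\Gamma/L$ lies in an even number of traces. Sum
this congruence over the six points of two parallel lines. The whole plane
contributes $6$, and a line of another direction contributes $2$. We obtain the
following rule.
\begin{equation}\label{eq:rule}
\begin{minipage}{0.8\textwidth}
If some line of $\Gamma/L$ contains exactly one point trace, and a parallel line
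contains none, then some trace is a line of that direction.
\end{minipage}
\end{equation}
Here traces are counted once for each member.

Call a member \emph{smallest} if its index is as large as possible. Let $T$ be a
smallest member, with lattice $L$. By Lemma~\ref{lem:trace}(i) and the
distinctness of the sublattices, $T$ is the only member with a point trace in
the cell $\Gamma=T+\frac13L$. By \eqref{eq:rule}, each of the four directions is
the direction of a line trace in $\Gamma$.

Let $K$ be one of the four lattices strictly between $L$ and $\frac13L$, and
consider the cell $\Pi=T+\frac13K$ of $K$. It contains $\Gamma$. Choose three
members whose traces in $\Gamma$ are lines with the three directions other than
$K$. They intersect pairwise by Lemma~\ref{lem:trace}(iii). The lattice of each
contains a vector of $\frac13L\setminus K$. None of them contains $\Gamma$, so
by Lemma~\ref{lem:trace}(ii) none has the whole plane as its trace in $\Pi$.
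This proves:
\begin{equation}\label{eq:three}
\begin{minipage}{0.8\textwidth}
There are three pairwise intersecting members whose traces in $\Pi$ are lines of
direction $\frac13L$.
\end{minipage}
\end{equation}

We draw two conclusions, using Lemma~\ref{lem:trace}(iii) each time. First, the
line traces in $\Pi$ have at most two directions. Indeed, two further directions
would extend the three members in \eqref{eq:three} to five.

Second, $\Pi$ contains no smallest member $T'\neq T$ whose lattice $L'$ is
contained in $K$. Otherwise $\Pi=T'+\frac13K$, and \eqref{eq:three} applied to
$T'$ would give three more members, with direction $\frac13L'\neq\frac13L$. The
six members would intersect pairwise.

A member whose lattice is properly contained in $K$ is a smallest member. So the
point traces in $\Pi$ come only from $T$ and, possibly, from one member $A$ with
lattice $K$. If there is no such $A$ in $\Pi$, then \eqref{eq:rule} gives line
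traces in all four directions. If the traces of $A$ and $T$ are distinct points,
it gives line traces in the three directions other than that of the line joining
them. Both cases contradict the first conclusion. Therefore the family has a
member with lattice $K$ that contains~$T$.

This holds for all four choices of $K$. The four resulting members and $T$ have
a common point, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indices}]
By Theorem~\ref{thm:contents}, we may assume that the primes are $2$ and $3$ and
that some content is even. Suppose that the sublattices are pairwise distinct.
Put
$$A_i=v_i+\Lambda_i^{(2)},\qquad C_i=v_i+\Lambda_i^{(3)},$$
so that the $i$-th tile is $A_i\cap C_i$. By the Chinese remainder theorem, for
each $y\in\Z^2$ the cosets $A_i$ with $y\in C_i$ partition $\Z^2$.

Among the lattices $\Lambda_i^{(2)}$ that are contained in $2\Z^2$, choose one,
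$L$, that is minimal under inclusion. Then $L$ is minimal among all the
$\Lambda_i^{(2)}$. Let $\Gamma\subseteq\Z^2$ be a cell of $L$ for which
$$J=\{\,i:\Lambda_i^{(2)}=L,\ A_i\subseteq\Gamma\,\}$$
is non-empty. By Lemma~\ref{lem:trace}(i), $J$ is the set of $i$ for which $A_i$
has a point trace in $\Gamma$.

Fix $y\in\Z^2$, and consider the $A_j$ that meet $\Gamma$ and satisfy $y\in C_j$
and $j\notin J$. They are pairwise disjoint. By Lemma~\ref{lem:trace}, the union
of their traces is the whole plane or a union, possibly empty, of parallel
lines. So it has an even number of points. Its complement in the four-point
plane $\Gamma/L$ consists of the distinct points $A_i$ with $i\in J$ and
$y\in C_i$. Hence every $y$ lies in an even number of the cosets $C_i$,
$i\in J$.

The lattices of these cosets are pairwise distinct. By
Proposition~\ref{prop:five}, there are five indices in $J$ whose cosets $C_i$
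intersect pairwise. Since $\Gamma/L$ has four points, two of these indices have
the same $A_i$. By the Chinese remainder theorem the two tiles intersect, a
contradiction.
\end{proof}

\section{Higher rank and the remaining planar cases}

We end with the two statements that involve higher rank, and with a summary of
what is left open.

\subsection{Finite abelian groups}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Suppose that $G$ is generated by two elements. A partition of $G$ into cosets of
distinct subgroups pulls back to a tiling of $\Z^2$ with distinct sublattices.
Each $\Z^2/\Lambda_i$ is a quotient of $G$. So the indices divide $|G|$, and a
prime divides a content only if the corresponding Sylow subgroup of $G$ is
non-cyclic. This contradicts Theorem~\ref{thm:indices} or
Theorem~\ref{thm:contents}.

If $G$ needs three or more generators, it maps onto $\F_r\times\F_{r^2}$ for
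some prime $r$. We use the standard construction from a spread; see \cite{BFIK}
for partitions of this kind. Fix $\theta\in\F_{r^2}\setminus\F_r$. The lines
$$\{\,(s,(1+s\theta)u):s\in\F_r\,\},\qquad u\in\F_{r^2},$$
partition $\F_r\times\F_{r^2}$, because $1+s\theta$ is never zero. Their
directions $(1,\theta u)$ are pairwise distinct. Pulling back to $G$ gives the
required partition.
\end{proof}

\subsection{Tilings without congruent sublattices}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Consider the following seven cosets in $\Z^3$.
\begin{center}
\begin{tabular}{lcc}
\toprule
Coset & Index & Successive minima\\
\midrule
$(0,1,0)+(\Z\times2\Z\times\Z)$ & $2$ & $1,\,1,\,2$\\
$(0,0,1)+(\Z\times2\Z\times2\Z)$ & $4$ & $1,\,2,\,2$\\
$(0,0,2)+(\Z\times2\Z\times4\Z)$ & $8$ & $1,\,2,\,4$\\
$(0,2,0)+(2\Z\times4\Z\times4\Z)$ & $32$ & $2,\,4,\,4$\\
$(0,0,4)+(\Z\times4\Z\times8\Z)$ & $32$ & $1,\,4,\,8$\\
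$(1,0,0)+(2\Z\times2\Z\times8\Z)$ & $32$ & $2,\,2,\,8$\\
$\Z(1,2,4)+(2\Z\times4\Z\times8\Z)$ & $32$ & $2,\,4,\,\sqrt{21}$\\
\bottomrule
\end{tabular}
\end{center}
The first three partition the complement of $\Z\times2\Z\times4\Z$. The last
four are the image of the example in \cite{FPR} under
$(x,y,z)\mapsto(x,2y,4z)$. Explicitly, they contain the point $(x,2y,4z)$ when
$(x,y,z)$ modulo $2$ lies in $\{010,011\}$, $\{001,101\}$, $\{100,110\}$ and
$\{000,111\}$, respectively. So the seven cosets tile $\Z^3$.

The Euclidean successive minima are invariant under $O(3)$, and they distinguish
the seven sublattices. For $d>3$, take the product of each tile with $\Z^{d-3}$.
This adds $d-3$ minima equal to $1$ to each list, and the lists remain distinct.
\end{proof}

\subsection{What remains in the plane}\label{sec:remaining}

By Theorems~\ref{thm:indices} and~\ref{thm:contents}, a tiling of $\Z^2$ without
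the translational property, if one exists, is of one of two kinds.
\begin{enumerate}[\bf 1.]
\item At least three primes divide contents of tiles. After reduction modulo one
prime, several tiles may then have the same class $B_i$, and Step~2 of
Lemma~\ref{lem:tree} breaks down.
\item The primes dividing contents are exactly $2$ and $3$, and a third prime
divides an index. The cosets $C_i$ in the proof of Theorem~\ref{thm:indices} may
then have equal lattices, and Proposition~\ref{prop:five} does not apply.
\end{enumerate}
Theorems~\ref{thm:local} and~\ref{thm:sparse} exclude some of these tilings. We
have not been able to exclude all tilings of either kind.

\end{document}
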